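\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode,placeins}
\usepackage{enumitem,booktabs,tabularx,array}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathcal G}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
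\newcommand{\Mean}{\mathsf{Mean}}
\newcommand{\Slope}{\mathsf{Slope}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{A Short Proof of the Tight Sampling Complexity\\
with Stochastic Gradients in Fixed Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ou and Wang showed that, in every fixed dimension, sampling from a
$\mu$-strongly convex, $L$-smooth potential to total-variation accuracy $\eps$,
using unbiased gradients of variance at most $\sigma^2$, takes
$\Theta\bigl(\log(1+L/\mu)+\sigma^2/(\mu\eps)\bigr)$ expected queries.
We give a short, self-contained proof, in the same model and for the same range
of parameters.

Our sampler runs one cutting-plane loop on a schedule fixed in advance, and then
thins a homogeneous Poisson process backward along a random ray. An exchange of
two integrals shows that the thinning needs a constant expected number of
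gradient estimates, whatever the condition number. The thinning is exact under
bounded noise, and one coupling extends the analysis to bounded variance. The
same argument shows that the radius of the ball containing the mode enters the
cost only through an additive logarithm, at every noise level.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}
In many applications, a density proportional to $e^{-f}$ is accessible only
through noisy evaluations of $\nabla f$. If $f$ is $\mu$-strongly convex and
$L$-smooth, the cost of drawing one sample depends on the condition number
$\kappa=L/\mu$, the noise variance $\sigma^2$, and the total-variation (TV)
accuracy $\eps$. Chen, Chewi, Daskalakis, and Rakhlin~\cite{CCDRstoch} identified
$1/\eps$ as the correct dependence on accuracy. Ou and Wang~\cite{OW} then
determined the joint dependence in fixed dimension: the minimax expected number
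of queries has order $\log(1+\kappa)+\sigma^2/(\mu\eps)$.

The difficulty is that the two terms add. Finding the bulk of the target takes
about $\log\kappa$ gradient estimates, but the budget pays for only a constant
number of estimates with variance of order $\mu\eps$. The proof in~\cite{OW}, the
only one we know, meets this obstacle three times: in locating a center, in
rounding a sublevel set, and in building envelopes for each rejection trial.
Each time it introduces a multiscale batching scheme with its own failure
analysis. We therefore ask:
\begin{center}
\emph{Can the additive rate be proved with batch sizes fixed in advance\\
and without an envelope construction?}
\end{center}

\paragraph{Our contributions.}
The answer is yes, under all the conventions of~\cite{OW}, including
history-dependent noise and stopping that is visible in the transcript.
\begin{enumerate}[leftmargin=*]
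\item We prove the upper bound (Theorem~\ref{thm:upper}) with two short loops.
Two observations make this possible. A cutting-plane countdown whose tolerance
in round $j$ is $j^2$ rounds the target without any adaptive choice of precision.
Thinning from the far end of a ray has constant average cost, even when the
derivative there is very large.
\item We prove the lower bound (Theorem~\ref{thm:lower}) from simplified versions
of the known hard instances, with the constant $39$ in place of $62$.
\item We recover exact sampling at zero noise, and we remove a factor $\mu R_0^2$
from the noise term when the mode is only known to lie in a ball of large radius
$R_0$ (Section~\ref{sec:endpoints}).
\end{enumerate}
Table~\ref{tab:comparison} compares the two proofs. We use no result
of~\cite{OW}. Beyond elementary convexity and probability, we need only two
textbook facts about Poisson processes, stated in Appendix~\ref{app:thinning}.
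The price of the simplification is a much larger dimension-dependent constant in
the upper bound; neither theorem specifies that constant.

\begin{table}[ht]
\centering\small
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{0.27\textwidth}@{}}
\toprule
Task & Ou and Wang~\cite{OW} & This paper\\
\midrule
Preprocessing & Two ellipsoid procedures, doubling batches, amortization over
unknown scores & One loop, preset batches\\
Poisson rate & Two dyadic grids with their own batch schedules, and a
compensating coin & One slope estimate\\
Noise in acceptance & Clipping bias, survival recursion, renormalization & One coupling\\
Failed runs & Caps on updates, calls, nodes, and trials & One cap\\
\bottomrule
\end{tabularx}
\caption{The ingredients of the two upper-bound proofs.}\label{tab:comparison}
\end{table}

\subsection{Closest related work}\label{sec:related}
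The theorem and the model are due to Ou and Wang~\cite{OW}. We also keep their
plan of rounding followed by Poisson rejection along rays. Their symmetric test
points, their comparison of volumes with sublevel sets, their summable allocation
of precision, their margin for noisy marks, and their marker queries all have
counterparts below. Our curvature lower bound is their ternary-tree argument on a
simpler family. The noise lower bound is the Gaussian rare-reply construction
of~\cite{CCDRstoch}, analyzed for expected cost as in~\cite{OW}.

Rounding followed by rejection was used with exact function values by Chewi,
de~Dios Pont, Li, Lu, and Narayanan~\cite{Chewi24}. Shallow cuts are
classical~\cite{GLS}, and rounding a polytope by a large inscribed simplex goes
back at least to Lenstra~\cite{Lenstra}. Cutting planes with stochastic gradients
are studied for optimization in~\cite{SZ,MOSZ}.

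Thinning is due to Lewis and Shedler~\cite{LS}. Read from its far end, a ray has
a decreasing slope, and bounding a decreasing hazard by its initial value is
standard~\cite[Chapter~VI]{Devroye}. Poisson acceptance tests appear
in~\cite{BPR,CCDRfors}, and exact thinning with unbiased rate estimates
in~\cite{BFR}. Attia and Koren~\cite{AK} replace a light-tailed oracle by a
bounded one with the same mean; Lemma~\ref{lem:replace} is a conditional,
second-moment form of that device. What we add is the countdown argument of
Proposition~\ref{prop:round}, the average-cost bound~\eqref{eq:fubini}, and the
way these pieces are combined.

\section{Model and main results}\label{sec:model}
The dimension $d\ge1$ is fixed. The algorithm knows $0<\mu\le L$, $\sigma^2\ge0$,
and $0<\eps\le1/10$. We write $\B(x,r)$ for a closed Euclidean ball,
$\B=\B(0,1)$, and $\phi'$ for the linear part of an affine map $\phi$.
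Constants $C_d$ depend on $d$ alone and can vary from line to line.

\begin{definition}[Potential class]
A function $f\in C^1(\R^d)$ belongs to $\mathcal C_d(L,\mu)$ if its minimizer
$x_f^\star$ has norm at most $\mu^{-1/2}$ and, for all $x,y$,
\[
 \frac\mu2\norm{x-y}^2\le f(x)-f(y)-\langle\nabla f(y),x-y\rangle
 \le\frac L2\norm{x-y}^2 .
\]
Its target $\nu_f$ is the probability measure with density proportional to
$e^{-f}$.
\end{definition}

\paragraph{Oracle and stopping conventions.}
The only access to $f$ is through queries $x_t$ and replies $g_t\in\R^d$.
Let $\mathcal H_t$ be generated by $x_t$, the earlier queries and replies, and
the random draws made so far. An oracle is \emph{admissible} if, almost surely,
\[
 \E[g_t\mid\mathcal H_t]=\nabla f(x_t),\qquad
 \E\bigl[\norm{g_t-\nabla f(x_t)}^2\mid\mathcal H_t\bigr]\le\sigma^2 .
\]
Replies may otherwise depend on the history in any way. Computation and random
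draws cost nothing. The number $T$ of queries must be a stopping time of the
transcript filtration $\mathcal F_t=\sigma(x_1,g_1,\ldots,x_t,g_t)$, where
$\mathcal F_0$ is trivial.

\paragraph{Minimax quantity and normalization.}
Consider measurable, almost surely terminating algorithms that obey these rules
and have TV error at most $\eps$ for every $f\in\mathcal C_d(L,\mu)$ and every
admissible oracle. The infimum of their worst-case values of $\E[T]$ is denoted
by $N^\star$. Put
\[
 \kappa=L/\mu,\qquad A=\sigma^2/\mu,\qquad X=A/\eps,\qquad
 S=1+\log(1+\kappa)+X .
\]
We work with $F(x)=f(x/\sqrt\mu)-\min f$, and divide the output by $\sqrt\mu$ at
the end. This changes neither query counts nor TV distances. Now $F$ is
$1$-strongly convex and $\kappa$-smooth, $\min F=0$, and the noise variance is at
most $A$. The minimizer satisfies $\norm{x_\star}\le R$ with $R=1$. We keep $R$
as a parameter for use in Section~\ref{sec:endpoints}.

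\subsection{The sampler and its guarantees}\label{sec:sampler}
Let $\Mean(x,n)$ be the average of $n$ new replies at $x$. Set
\[
 \delta=\eps/8,\qquad \rho=d(d+1),\qquad \beta=(8\rho)^{-d}.
\]
Two further constants $D,C_0\ge1$ depend only on $d$. They are fixed in
Propositions~\ref{prop:round} and~\ref{prop:exact}.

\paragraph{Step 1: rounding.}
Let $\Delta$ be a regular simplex with center $0$ and inradius $1$. Given a
polytope $P$ with nonempty interior, choose a simplex of largest volume among
those spanned by vertices of $P$. The \emph{frame} of $P$ is an affine bijection
$\phi$ that maps $\Delta$ onto this simplex. All ties are broken
lexicographically. Algorithm~\ref{alg:round} uses frames to find an affine change
of variables $\psi$.

\begin{algorithm}[ht]
\caption{Rounding by a countdown}\label{alg:round}
\begin{algorithmic}[1]
\State $P\gets[-R-2,R+2]^d$;\quad $\psi\gets$ identity;\quad
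 $J\gets\bigl\lceil(d/\beta)\log\bigl((2R+4)\sqrt{d\kappa}\,\bigr)\bigr\rceil$
\For{$j=J,J-1,\ldots,1$}
 \State $\phi\gets$ frame of $P$;\quad $n_j\gets1+\lfloor4dA/(\delta j^2)\rfloor$
 \State $g_a\gets(\phi')^\top\Mean(\phi(a),n_j)$ for each
   $a\in\{\pm e_1/2,\ldots,\pm e_d/2\}$
 \If{$\norm{g_a}\ge8j^4$ for some $a$}
  \State $P\gets P\cap\phi\bigl(\{z:\langle g_a,z\rangle\le\frac34\norm{g_a}\}\bigr)$
    for the first such $a$ \Comment{cut}
 \Else
  \State $\psi\gets\bigl(z\mapsto\phi(8\rho z)\bigr)$ \Comment{quiet round}
 \EndIf
\EndFor
\State \Return $\psi$
\end{algorithmic}
\end{algorithm}

\paragraph{Step 2: backward thinning.}
Define a step function $h$ and a probability density $q$ on $(0,\infty)$ by
\begin{equation}\label{eq:proposal}
 b=D^2+2,\qquad h(t)=b\,\ind_{\{t\le b\}}-1,\qquad
 q(r)\propto r^{d-1}\exp\Bigl(\int_0^rh\Bigr)=r^{d-1}e^{b\min\{r,b\}-r}.
\end{equation}
Both depend only on $d$. For a unit vector $u$, the derivative of
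$t\mapsto F(\psi(tu))$ is estimated by
\[
 \Slope(t,u)=\bigl\langle\psi'u,\Mean(\psi(tu),n)\bigr\rangle,\qquad
 n=1+\lfloor4C_0D^3A/\delta\rfloor .
\]
In Algorithm~\ref{alg:thin}, each occurrence of $U$ or $U'$ is a new uniform
variable on $(0,1)$.

\begin{algorithm}[ht]
\caption{Backward thinning}\label{alg:thin}
\begin{algorithmic}[1]
\Loop \Comment{each pass is one trial}
 \State draw $r\sim q$ and an independent uniform unit vector $u$
 \State $M\gets\max\{1,\Slope(r,u)+b+1\}$;\quad $t\gets r$
 \Repeat
  \State $t\gets t-M^{-1}\log(1/U')$
  \State \textbf{if} $t\le0$ \textbf{then return} $\psi(ru)$ \Comment{accept}
 \Until{$UM\le\Slope(t,u)+h(t)$} \Comment{reject}
\EndLoop
\end{algorithmic}
\end{algorithm}
\FloatBarrier

\paragraph{Cap and markers.}
The sampler runs Algorithm~\ref{alg:round} and then Algorithm~\ref{alg:thin},
allowing at most $H=\lceil C_0/\delta\rceil$ calls of $\Slope$. If one more call
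is requested, it returns $\psi(0)$ instead. It also makes a \emph{marker} query
at $0$ just before each call of $\Slope$, and one at $e_1$ just before returning.
Marker queries are counted in $T$, and their replies are not used.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $f\in\mathcal C_d(L,\mu)$ and every admissible oracle, the sampler's
output $Y$ and query count $T$ satisfy
\[
 \norm{\mathcal L(Y)-\nu_f}_{\TV}\le3\eps/8,\qquad \E[T]\le C_dS .
\]
The sampler terminates for all values of the replies and random draws, and $T$ is
a stopping time of $(\mathcal F_t)$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For all parameters as above,
\[
 N^\star\ge\max\Bigl\{1,\frac X{24},\frac{\log(1+\kappa)}{14}\Bigr\}\ge\frac S{39}.
\]
\end{theorem}

These are the guarantees of~\cite[Theorems~2.3 and~2.4]{OW}, where the error is
$7\eps/16$ and the last bound is $S/62$. Since $\log(1+\kappa)\ge\log2$, they give
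\[
 N^\star=\Theta\Bigl(\log(1+\kappa)+\frac{\sigma^2}{\mu\eps}\Bigr),
\]
with constants depending only on $d$. Sections~\ref{sec:upper}
and~\ref{sec:lower} describe the ideas, and Appendices~\ref{app:upper}
and~\ref{app:lower} contain the complete proofs.

\section{Upper bound: a fixed countdown and backward thinning}\label{sec:upper}

\subsection{Rounding on a preset schedule}
\paragraph{Idea.}
The polytope $P$ always contains $K=\{F\le1\}$. Round $j$ estimates gradients to
within $j^2$, so its noise cost and its failure probability are both proportional
to $j^{-2}$ and can be summed. A cut removes a fixed fraction of $P$. A quiet
round certifies that $\vol P\le C_dj^{4d}\vol K$. The last quiet round $j$ is
followed by $j-1$ cuts, and exponential decay beats the polynomial $j^{4d}$.
Hence that round has $j\le C_d$, and its frame rounds the target.

\subsection{One slope estimate in place of an envelope}
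\paragraph{Idea.}
Along a ray, let $\lambda\ge1$ be the slope of $F\circ\psi$ plus $h$. We need a
coin with success probability $\exp(-\int_0^r\lambda)$. By convexity, a constant
multiple of $\lambda(r)$ bounds $\lambda$ on $[0,r]$, so we can thin a Poisson
process of that rate. The rate may be very large. But a scan that starts at $r$
reaches $s<r$ only with probability $\exp(-\int_s^r\lambda)$, and
\[
 \int_s^\infty\lambda(r)\exp\Bigl(-\int_s^r\lambda\Bigr)\,dr\le1 .
\]
After averaging over the random radius $r$, the cost is therefore constant.

\subsection{Bounded noise is harmless}
\paragraph{Idea.}
The probability of rejecting at a point is linear in the slope estimate as long
as the error is at most $1$. Centered errors of that size leave the output law
exactly correct. A centered error of variance $v$ agrees with such an error
except with probability $2v$. Only a constant number of slopes are estimated on
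average, so $v$ of order $\eps$ suffices. Every kind of failure is then paid for
by the single cap $H$, which has order $1/\eps$.

\section{Lower bound: a hidden shift and a hidden kink}\label{sec:lower}

\subsection{Rare replies hide a small shift}
\paragraph{Hard instance: idea.}
Two Gaussians with means $\pm4\eps e_1$ are more than $2\eps$ apart in TV. An
oracle of variance $A$ can answer identically for both, except on a fraction of
about $\eps^2/(A+\eps^2)$ of the queries. An accurate sampler must see an
exceptional reply with probability of order $\eps$.

\subsection{Three replies per query hide a kink}
\paragraph{Hard instance: idea.}
Adding a smoothed kink of strength about $\sqrt\kappa$ to a Gaussian potential
concentrates the target near the kink. There are order $\sqrt\kappa$
distinguishable positions, and a gradient says only whether the query is to the
left of the kink, to its right, or on it. One integration by parts proves the
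concentration for every $\kappa>1$.

\section{Exact sampling and the initial radius}\label{sec:endpoints}
The following consequences are proved in Appendix~\ref{app:corollaries}.

\begin{corollary}[Exact sampling]\label{cor:exact}
If $\sigma=0$, the sampler with $\delta=1/2$ and no cap terminates almost surely
and returns an exact sample after at most $C_d\log(1+\kappa)$ expected queries.
Each further independent sample costs at most $C_d$ expected queries.
\end{corollary}

\begin{corollary}[General initialization]\label{cor:radius}
Suppose that the mode is only known to lie in a given ball $\B(x_0,R_0)$. Then
Theorem~\ref{thm:upper} holds with
\[
 \E[T]\le C_d\Bigl[\log(1+\kappa)+\log(1+\sqrt\mu R_0)+\frac{\sigma^2}{\mu\eps}\Bigr].
\]
If $\sigma=0$, exact sampling needs no radius as input, and the same bound holds
with $R_0=\norm{x_0-x_f^\star}$.
\end{corollary}

The first assertion of Corollary~\ref{cor:exact} and the last assertion of
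Corollary~\ref{cor:radius} are in~\cite{OW}. The noisy bound
of~\cite[Corollary~5.3]{OW} has an extra factor $\max\{1,\mu R_0^2\}$ in its last
term. We do not revisit the separate results of~\cite{OW} on the sharp constant
at $\kappa=1$ and on the necessity of the logarithm in $R_0$.

\section{Conclusion}
The two terms of the rate have separate sources. The term $\log(1+\kappa)$ counts
cuts, and smoothness is used only to bound their number. The term
$\sigma^2/(\mu\eps)$ pays for a summable sequence of batches in the countdown and
a constant expected number of batches in the thinning. The argument makes no
attempt to control the dependence on $d$.

\begingroup\small
\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AK}
A.~Attia and T.~Koren.
A general reduction for high-probability analysis with general light-tailed
distributions. arXiv:2403.02873, 2024.

\bibitem{BPR}
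A.~Beskos, O.~Papaspiliopoulos, and G.~O. Roberts.
Retrospective exact simulation of diffusion sample paths with applications.
\emph{Bernoulli}, 12(6):1077--1098, 2006.

\bibitem{BFR}
J.~Bierkens, P.~Fearnhead, and G.~Roberts.
The Zig-Zag process and super-efficient sampling for Bayesian analysis of big
data. \emph{Annals of Statistics}, 47(3):1288--1320, 2019.

\bibitem{CCDRstoch}
F.~Chen, S.~Chewi, C.~Daskalakis, and A.~Rakhlin.
High-accuracy log-concave sampling with stochastic queries.
arXiv:2602.14342, 2026.

\bibitem{CCDRfors}
F.~Chen, S.~Chewi, C.~Daskalakis, and A.~Rakhlin.
High-accuracy sampling for diffusion models and log-concave distributions.
arXiv:2602.01338, 2026.

\bibitem{Chewi24}
S.~Chewi, J.~de~Dios~Pont, J.~Li, C.~Lu, and S.~Narayanan.
Query lower bounds for log-concave sampling.
\emph{Journal of the ACM}, 71(4), 2024.

\bibitem{Devroye}
L.~Devroye. \emph{Non-Uniform Random Variate Generation}. Springer, 1986.

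\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{LP}
G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{Lenstra}
H.~W. Lenstra, Jr. Integer programming with a fixed number of variables.
\emph{Mathematics of Operations Research}, 8(4):538--548, 1983.

\bibitem{LS}
P.~A.~W. Lewis and G.~S. Shedler.
Simulation of nonhomogeneous Poisson processes by thinning.
\emph{Naval Research Logistics Quarterly}, 26(3):403--413, 1979.

\bibitem{MOSZ}
A.~Marsden, L.~O'Carroll, A.~Sidford, and C.~Zhang.
Isotropic noise in stochastic and quantum convex optimization.
arXiv:2510.20745, 2025.

\bibitem{OW}
W.~Ou and X.~Wang.
Tight sampling complexity with stochastic gradient oracles in fixed dimensions.
arXiv:2609.12590, 2026.

\bibitem{SZ}
A.~Sidford and C.~Zhang. Quantum speedups for stochastic optimization.
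arXiv:2308.01582, 2023.

\end{thebibliography}
\endgroup

\appendix

\section{Proof of the Upper Bound}\label{app:upper}
The errors of successive replies are martingale differences, and hence
orthogonal. Conditionally on the history at the start of a batch, therefore,
\begin{equation}\label{eq:mean}
 \E[\Mean(x,n)]=\nabla F(x),\qquad
 \E\norm{\Mean(x,n)-\nabla F(x)}^2\le A/n .
\end{equation}

\subsection{The countdown}\label{app:round}

\begin{lemma}[Frames]\label{lem:frame}
The frame $\phi$ of $P$ satisfies $\B\subseteq\phi^{-1}(P)\subseteq\rho\B$.
\end{lemma}
\begin{proof}
The first inclusion holds because $\B\subseteq\Delta$. The vertices
$v_0,\ldots,v_d$ of $\Delta$ have norm $d$. Write a vertex of $\phi^{-1}(P)$ as
$\sum_i\alpha_iv_i$ with $\sum_i\alpha_i=1$. Substituting it for $v_i$ multiplies
the volume of $\Delta$ by $|\alpha_i|$, so $|\alpha_i|\le1$ by maximality. Its
norm is thus at most $d(d+1)$.
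\end{proof}

A cut retains $\phi(\frac34\B)$, so $P$ always has nonempty interior and
Algorithm~\ref{alg:round} is defined for all replies. It makes a deterministic
number of queries,
\begin{equation}\label{eq:T1}
 T_1=2d\sum_{j=1}^Jn_j\le2dJ+16d^2A/\delta
 \le C_d\bigl[\log(1+\kappa)+\log(1+R)+A/\delta\bigr].
\end{equation}

\begin{proposition}[Rounding]\label{prop:round}
There is $D\ge1$, depending only on $d$, such that with probability at least
$1-\delta$ the function $V=F\circ\psi$ satisfies
\begin{equation}\label{eq:rounded}
 \{V\le1\}\subseteq\tfrac18\B,\qquad V\le D\ \text{ on }\ D^{-1}\B .
\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{eq:mean} and Chebyshev's inequality, a mean computed in round $j$ has
error greater than $j^2$ with probability at most
$A/(n_jj^4)\le\delta/(4dj^2)$. Summing over the $2d$ points and over $j$ gives
less than $\delta$. Assume that no such error occurs. The rest of the proof is
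deterministic.

If $\norm{G-\nabla F(y)}\le j^2$, strong convexity gives, for every $x$,
\[
 F(x)-F(y)-\langle G,x-y\rangle\ge\tfrac12\norm{x-y}^2-j^2\norm{x-y}\ge-\tfrac12j^4 .
\]
Hence in round $j$, for each test point $a$ and every $z\in\R^d$,
\begin{equation}\label{eq:subgradient}
 F(\phi(z))\ge F(\phi(a))+\langle g_a,z-a\rangle-\tfrac12j^4 .
\end{equation}
The set $K=\{F\le1\}$ lies between $\B(x_\star,\sqrt{2/\kappa})$ and
$\B(x_\star,\sqrt2)$. So the initial cube contains $K$, and
$\vol K>(d\kappa)^{-d/2}$.

\emph{A cut keeps $K$ and removes a fraction $\beta$ of $P$.}
If $\norm{g_a}\ge8j^4$ and $\phi(z)\in K$, then~\eqref{eq:subgradient} and $F\ge0$
give
\[
 \langle g_a,z\rangle\le\tfrac12\norm{g_a}+1+\tfrac12j^4\le\tfrac34\norm{g_a}.
\]
Thus $K\subseteq P$ throughout. In the coordinates $z$, the cut removes the open
ball of radius $1/8$ centered at $\frac78g_a/\norm{g_a}$. By
Lemma~\ref{lem:frame}, this ball lies in $\phi^{-1}(P)$ and has at least a
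fraction $\beta=(8\rho)^{-d}$ of its volume.

\emph{In a quiet round, $P$ is not much larger than $K$.}
Apply~\eqref{eq:subgradient} with $z=\phi^{-1}(x_\star)\in\rho\B$. For every test
point,
\[
 F(\phi(a))\le8j^4\bigl(\rho+\tfrac12\bigr)+\tfrac12j^4\le16\rho j^4 .
\]
The convex hull of the test points contains $(2\sqrt d)^{-1}\B$, and
$2\sqrt d\le\rho$. Therefore
\begin{equation}\label{eq:quiet}
 F\le16\rho j^4\ \text{ on }\ \phi(\rho^{-1}\B).
\end{equation}
By convexity, shrinking $\phi(\rho^{-1}\B)$ toward $x_\star$ by the factor
$16\rho j^4$ moves it into $K$. Since $P\subseteq\phi(\rho\B)$, we obtain
$\vol P\le(16\rho^3j^4)^d\vol K$.

\emph{The last quiet round has bounded index.}
Some round is quiet, since $J$ cuts would leave volume at most
$e^{-\beta J}(2R+4)^d\le(d\kappa)^{-d/2}<\vol K$. Let $j$ be the last quiet round,
whose frame $\phi$ defines the output $\psi$. It is followed by $j-1$ cuts, all
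of which keep $K$. Hence
\[
 1\le e^{-\beta(j-1)}(16\rho^3j^4)^d .
\]
Let $j_0$ be the largest integer satisfying this inequality; it depends only on
$d$. Set $D=16\rho^2j_0^4$. Since $\psi(z)=\phi(8\rho z)$, the inclusion
$K\subseteq\phi(\rho\B)$ gives the first part of~\eqref{eq:rounded},
and~\eqref{eq:quiet} gives the second.
\end{proof}

\subsection{Exact thinning under bounded noise}\label{app:thinning}
In this subsection, fix $\psi$ satisfying~\eqref{eq:rounded}. For a unit vector
$u$, put
\[
 w(t)=\langle\nabla V(tu),u\rangle,\qquad \lambda(t)=w(t)+h(t)\qquad(t\ge0).
\]
The function $w$ is nondecreasing because $V$ is convex.

\begin{lemma}[Positive rate]\label{lem:rate}
For every $u$ and every $t\ge0$, we have $\lambda(t)\ge1$.
\end{lemma}
\begin{proof}
Convexity gives $w(t)\ge w(0)\ge D\,[V(0)-V(-u/D)]\ge-D^2=2-b$, which settles the
case $t\le b$. Next let $z_\star$ minimize $V$. For any $z$, both $z_\star$ and
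$z_\star+(z-z_\star)/(1+V(z))$ lie in $\{V\le1\}\subseteq\frac18\B$. So
$1+V(z)\ge4\norm{z-z_\star}\ge4\norm z-\frac12$. For $t>b$ it follows that
\[
 t\,w(t)\ge V(tu)-V(0)\ge4t-\tfrac32-D\ge2t ,
\]
and so $\lambda(t)=w(t)-1\ge1$.
\end{proof}

We may suppose that Algorithm~\ref{alg:thin} draws a new tuple
$\omega_k=(r,u,U,U')$ after its $k$th call of $\Slope$, and $\omega_0$ at the
start, and uses those entries that it needs before the next call. Write the value
of the $k$th call as the true slope $w(t)$ plus an error $\xi_k$. The run is then
a function of $\omega_0,\xi_1,\omega_1,\xi_2,\ldots$, and this function is defined
for arbitrary real errors. Call a random sequence $(\xi_k)$ \emph{centered} for a
filtration $(\G_k)$ if, for every $k\ge1$,
\begin{itemize}
\item $\omega_0,\xi_1,\ldots,\xi_{k-1},\omega_{k-1}$ are $\G_k$-measurable and
$\E[\xi_k\mid\G_k]=0$;
\item $\omega_k$ is independent of $\G_k\vee\sigma(\xi_k)$.
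\end{itemize}

We use two facts~\cite[Chapters~4 and~5]{LP}. First, mark each point $t$ of a
Poisson process of rate $M$ independently with probability $\lambda(t)/M\in[0,1]$.
The points with their marks form a Poisson process, and the marked points form one
of intensity $\lambda$. Second, a Poisson process $\Pi$ with finite diffuse
intensity measure $m$ satisfies Mecke's formula
$\E\sum_{y\in\Pi}\Phi(y,\Pi\setminus\{y\})=\int\E\,\Phi(y,\Pi)\,m(dy)$ for
measurable $\Phi\ge0$.

\begin{proposition}[Exactness and constant cost]\label{prop:exact}
Run Algorithm~\ref{alg:thin}, with no cap, on a centered sequence with
$|\xi_k|\le1$. It stops almost surely and its output has law $\nu_F$. The expected
number of calls of $\Slope$ is at most a constant $C_0\ge1$ depending only on $d$.
\end{proposition}
\begin{proof}
Consider one trial, and condition on the past up to the computation of $M$. Since
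$-1\le h\le b-1$ and $\lambda\ge1$, we have $w(r)+b\ge2$. The maximum defining $M$
is thus attained by its second term, and
\[
 w(r)+b\le M\le w(r)+b+2\le(b+4)\lambda(r).
\]
For $t\le r$ and $|\xi|\le1$, Lemma~\ref{lem:rate} and the monotonicity of $w$
give $0\le\lambda(t)+\xi\le w(r)+b\le M$. Hence, given everything before a call at
$t$, the trial is rejected there with probability exactly
$\E[(\lambda(t)+\xi_k)/M\mid\G_k]=\lambda(t)/M$.

The gaps between successive points are independent exponentials of rate $M$. The
points and decisions of the trial therefore have the following law. Take a Poisson
process of rate $M$ on $(0,r)$, mark each point independently with probability
$\lambda(t)/M$, and scan from right to left until the first mark. The trial
accepts if there is no mark, and it visits a point $s$ if there is no mark in
$(s,r)$. By the two facts above,
\begin{equation}\label{eq:trial}
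 \P(\text{accept})=e^{-\int_0^r\lambda},\qquad
 \E[\text{number of visited points}]=M\int_0^re^{-\int_s^r\lambda}\,ds .
\end{equation}

\emph{Output law.}
By~\eqref{eq:proposal}, the point $z=ru$ has Lebesgue density
$c\exp(\int_0^{\norm z}h)$, where $c>0$ depends only on $d$. Multiplying by the
acceptance probability in~\eqref{eq:trial}, which does not involve $M$, gives
$c\,e^{V(0)-V(z)}$. Whatever happened earlier, a trial thus accepts with the same
probability
\[
 p=c\int e^{V(0)-V(z)}\,dz\ge c\,e^{-D}\vol(D^{-1}\B),
\]
and an accepted $z$ has density proportional to $e^{-V}$. The number of trials is
geometric with mean $1/p\le C_d$, and the output $\psi(z)$ has law $\nu_F$.

\emph{Cost.}
We have $q(r)\le C_de^{-r/2}\le C_de^{-s/2}$ for $s\le r$. For each $u$, Tonelli's
theorem gives
\begin{equation}\label{eq:fubini}
 \int_0^\infty q(r)\lambda(r)\int_0^re^{-\int_s^r\lambda}\,ds\,dr
 \le C_d\int_0^\infty e^{-s/2}
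   \underbrace{\int_s^\infty\lambda(r)\,e^{-\int_s^r\lambda}\,dr}_{\le\,1}\,ds
 \le2C_d .
\end{equation}
By~\eqref{eq:trial} and $M\le(b+4)\lambda(r)$, a trial makes at most
$1+2(b+4)C_d$ expected calls, conditionally on the earlier trials. Multiplying by
$1/p$ bounds the total.
\end{proof}

\subsection{From bounded noise to bounded variance}

\begin{lemma}[Bounded replacement]\label{lem:replace}
Let $(\xi_k)$ be centered for $(\G_k)$, with $\E[\xi_k^2\mid\G_k]\le v$. On an
enlarged probability space there is a sequence $(\tilde\xi_k)$, centered for a
larger filtration $(\tilde\G_k)$ and the same draws $(\omega_k)$, such that
$|\tilde\xi_k|\le1$ and $\P(\tilde\xi_k\ne\xi_k\mid\tilde\G_k)\le2v$.
\end{lemma}
\begin{proof}
Adjoin independent uniform variables $W_k$ on $(0,1)$, and let
$\tilde\G_k=\G_k\vee\sigma(W_1,\ldots,W_{k-1})$. Put
$m_k=\E[\xi_k\ind_{\{|\xi_k|\le1\}}\mid\G_k]$. Since $\xi_k$ has conditional mean
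zero, $|m_k|=|\E[\xi_k\ind_{\{|\xi_k|>1\}}\mid\G_k]|\le v$. Define
\[
 \tilde\xi_k=\begin{cases}
  -\sgn m_k,&W_k\le|m_k|/(1+|m_k|),\\
  \xi_k\ind_{\{|\xi_k|\le1\}},&\text{otherwise.}
 \end{cases}
\]
Its conditional mean is $(m_k-|m_k|\sgn m_k)/(1+|m_k|)=0$. It differs from $\xi_k$
with conditional probability at most $|m_k|+\P(|\xi_k|>1\mid\G_k)\le2v$. The draw
$\omega_k$ is still independent of $\tilde\G_k$, $\xi_k$, and $W_k$ jointly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Condition on a history of Algorithm~\ref{alg:round} for which~\eqref{eq:rounded}
holds. By strong convexity,
$\psi(D^{-1}\B)\subseteq\{F\le D\}\subseteq\B(x_\star,\sqrt{2D})$. Comparing
diameters gives $\norm{\psi'}_{\rm op}^2\le2D^3$.

Let $\xi_k$ be the actual error of the $k$th call of $\Slope$, and let $\G_k$ be
the complete history just before its batch, including marker replies. Once the run
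has ended, put $\xi_k=0$ and continue to draw the tuples $\omega_k$.
By~\eqref{eq:mean}, the sequence $(\xi_k)$ is centered, with conditional variance
at most $v=2D^3A/n\le\delta/(2C_0)$.

Take $(\tilde\xi_k)$ from Lemma~\ref{lem:replace}. For the analysis only, run the
uncapped Algorithm~\ref{alg:thin} on $(\tilde\xi_k)$ with the same draws
$(\omega_k)$. By Proposition~\ref{prop:exact}, this \emph{ideal run} has output law
$\nu_F$, and its number $\tilde N$ of calls satisfies $\E[\tilde N]\le C_0$. Since
$\{\tilde N\ge k\}\in\tilde\G_k$,
\[
 \P(\tilde\xi_k\ne\xi_k\text{ for some }k\le\tilde N)
 \le\sum_{k\ge1}2v\,\P(\tilde N\ge k)\le2vC_0\le\delta .
\]
Markov's inequality also gives $\P(\tilde N>H)\le\delta$. Outside these two
events, the actual run coincides with the ideal run.

\emph{Accuracy and cost.}
Including the failure of~\eqref{eq:rounded}, the exceptional events have total
probability at most $3\delta=3\eps/8$. This bounds the TV error. The actual number
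$N$ of calls of $\Slope$ equals $\tilde N$ outside those events and never exceeds
$H$. Hence $\E[N]\le C_0+3\delta H\le4C_0+1$. Counting markers, we have
$T=T_1+(n+1)N+1$. Now~\eqref{eq:T1} with $R=1$, together with $n\le1+C_dX$, gives
$\E[T]\le C_dS$.

\emph{Termination and stopping.}
Each pass through the inner loop of Algorithm~\ref{alg:thin} either returns or
calls $\Slope$, so the cap forces termination on every path. All steps are
measurable. The markers occupy the deterministic positions $T_1+1+k(n+1)$,
$k\ge0$, and $T$ is the first of these positions at which the query is $e_1$. Thus
$\{T=t\}\in\mathcal F_t$ for every $t$.
\end{proof}

\section{Proof of the Lower Bound}\label{app:lower}
Fix an algorithm admitted in the definition of $N^\star$, with worst-case expected
cost $\bar T<\infty$. We represent its private randomness by a tape that is
independent of the oracle's coins. Given the tape, its queries, its stopping
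decision, and its output $Y$ are functions of the replies.

\subsection{The noise term and the constant term}

\begin{proposition}\label{prop:noise}
We have $\bar T\ge\max\{1,X/24\}$.
\end{proposition}
\begin{proof}
Let $\tau=4\eps\le2/5$ and $F_\pm(x)=\frac12\norm{x\mp\tau e_1}^2$. Both
potentials are in the normalized class for every $\kappa\ge1$. The standard normal
density exceeds $1/3$ on $[-2/5,2/5]$, so their targets are more than
$2\tau/3=8\eps/3$ apart in TV. The two output laws must then be more than
$2\eps/3$ apart.

Put $p=\tau^2/(\tau^2+A)$, and let $\zeta_1,\zeta_2,\ldots$ be independent
Bernoulli$(p)$ coins. For $F_\pm$, answer the $k$th query $x$ by
$x\mp(\tau/p)\zeta_ke_1$. This reply is unbiased and has variance
$\tau^2(1-p)/p=A$. Use the same tape and coins on both instances, and let $T$ be
the query count on $F_+$. The outputs agree unless $\zeta_k=1$ for some $k\le T$.
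Since $\{T\ge k\}$ is independent of $\zeta_k$,
\[
 \frac{2\eps}3<\sum_{k\ge1}\P(T\ge k,\ \zeta_k=1)=p\,\E[T].
\]
So $\E[T]>\frac{2\eps}3\bigl(1+\frac A{16\eps^2}\bigr)>X/24$, and in particular
$\E[T]>0$. The event $\{T=0\}$ lies in the trivial $\sigma$-field $\mathcal F_0$,
so it is null and $\E[T]\ge1$.
\end{proof}

\subsection{The curvature term and completion}

\begin{proposition}\label{prop:curvature}
We have $\log(1+\kappa)\le14\,\bar T$.
\end{proposition}
\begin{proof}
Since $\bar T\ge1$, we may assume $s=\sqrt{\kappa-1}>0$. For $\theta\in[0,1]$,
define
\[
 \chi(y)=\max\{-s,\min\{s,s^2y\}\},\qquad
 F_\theta(x)=\tfrac12\norm x^2+\int_0^{x_1-\theta}\chi(y)\,dy .
\]
The function $\chi$ is nondecreasing and $s^2$-Lipschitz, so $F_\theta$ is
$1$-strongly convex and $\kappa$-smooth. Its first partial derivative is
nonpositive at $x_1=0$ and nonnegative at $x_1=\theta$. Its minimizer therefore
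lies on the segment from $0$ to $\theta e_1$, and $F_\theta$ is in the normalized
class. We use exact gradients, which are admissible for every $A$.

Let $Z=x_1-\theta$, with $x$ drawn from the target. Integration by parts, and then
the inequalities $y(y+\theta)\ge-\frac14$ and $y\chi(y)\ge s|y|-\frac14$, give
\[
 1=\E\bigl[Z\,(Z+\theta+\chi(Z))\bigr]\ge s\,\E|Z|-\tfrac12 .
\]
By Markov's inequality, $|Z|<15/s$ with probability at least $9/10$. As
$\eps\le1/10$, the first coordinate of the output satisfies $|Y_1-\theta|<15/s$
with probability at least $8/10$. Put $k=\lfloor2\bar T\rfloor$, so that
$\P(T>k)\le\bar T/(k+1)<1/2$. Then, on every $F_\theta$,
\begin{equation}\label{eq:success}
 \P\bigl(T\le k,\ |Y_1-\theta|<15/s\bigr)\ge3/10 .
\end{equation}

Now restrict $\theta$ to the multiples of $30/s$ in $[0,1]$. There are more than
$s/30$ of them, and the intervals $(\theta-15/s,\theta+15/s)$ are disjoint. At any
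query $x$, we have $\chi(x_1-\theta)=\pm s$ for all but at most one of these
values. The reply $x+\chi(x_1-\theta)e_1$ thus takes at most three values. For a
fixed tape, the runs that stop within $k$ queries produce at most $3^k$ different
outputs, and each output lies in at most one interval. Summing~\eqref{eq:success}
over $\theta$ gives
\[
 \frac3{10}\cdot\frac s{30}\le3^k\le9^{\bar T}.
\]
Finally, using $\bar T\ge1$, we get
$1+\kappa=2+s^2\le2+10^4\cdot81^{\bar T}\le(10^6)^{\bar T}$, and $\log10^6<14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the infimum over algorithms in Propositions~\ref{prop:noise}
and~\ref{prop:curvature}. The second inequality of the theorem follows from
$S=1+\log(1+\kappa)+X$ and $1+14+24=39$.
\end{proof}

\section{Proofs of the Corollaries}\label{app:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
When $A=0$, every batch has size one and every reply is almost surely exact. So
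$\psi$ is deterministic and satisfies~\eqref{eq:rounded}, and
Proposition~\ref{prop:exact} applies with $\xi_k=0$. The expected cost is at most
$T_1+2C_0+1$, and the markers make $T$ a stopping time as before. For further
samples, repeat Algorithm~\ref{alg:thin} with the same $\psi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
Translate $x_0$ to the origin and take $R=\sqrt\mu R_0$. In
Appendix~\ref{app:upper}, the radius affects the bounds only
through~\eqref{eq:T1}, which proves the first claim. For the second we use the
gradient certificate of~\cite{OW}. One exact query at $x_0$ gives
$\widehat R_0=\norm{\nabla f(x_0)}/\mu$. Strong convexity and smoothness yield
$\norm{x_0-x_f^\star}\le\widehat R_0\le\kappa\norm{x_0-x_f^\star}$. Run the exact
sampler with radius $\widehat R_0$, and note that
\[
 \log(1+\sqrt\mu\,\widehat R_0)\le\log\kappa
   +\log\bigl(1+\sqrt\mu\,\norm{x_0-x_f^\star}\bigr).
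\]
The marker positions are now determined by the first reply, so $T$ is again a
stopping time.
\end{proof}

\end{document}
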